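\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,hmargin=3cm,vmargin=3.2cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{quest}[equation]{Question}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\MTSO}{\operatorname{MTSO}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\trf}{\operatorname{trf}}
\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\suspinf}{\Sigma^{\infty}}
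\newcommand{\loopinf}{\Omega^{\infty}}

\begin{document}

\title[Bundles of 3-manifolds]{Characteristic classes of 3-manifold bundles and the failure of Rokhlin's theorem in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebert proved that the Madsen--Tillmann--Weiss map $\alpha:\suspinf B_+\to\MTSO(3)$ of a bundle of closed oriented $3$-manifolds is zero in rational cohomology, and he asked what happens with finite coefficients. We show that $\alpha$ is zero in mod $p$ cohomology for every odd prime $p$ and every fibre. The same holds for $p=2$, except possibly for fibres containing a hyperbolic piece with a cusp symmetry of order four. The obvious explanation would be that all such bundles are fibrewise boundaries. We show that this is false: there are bundles of hyperbolic $3$-manifolds, with trivial vertical tangent bundle, which do not bound, not even stably. The vanishing theorem rests on geometrization. The counterexample rests on the Segal conjecture and on finite groups related to Noether's problem.
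\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

By Rokhlin's theorem, every closed oriented $3$-manifold is a boundary. Melvin \cite{Me} proved the same for orientation-preserving diffeomorphisms, in other words for bundles of $3$-manifolds over the circle. The tools for studying this question over an arbitrary base come from the work of Madsen and Weiss \cite{MW}.

A smooth oriented bundle $f:E\to B$ of closed $n$-manifolds determines a map
\[
\alpha_E:\suspinf B_+\to\MTSO(n)
\]
to the Thom spectrum of the inverse of the universal oriented $n$-plane bundle. The cohomology classes pulled back along $\alpha_E$ are the \emph{generalized MMM-classes} $\kappa_c=f_!(c(T_vE))$, for $c\in H^*(BSO(n))$. There is a cofibre sequence
\begin{equation}\label{cofib}
\MTSO(n+1)\xrightarrow{\omega}\suspinf BSO(n+1)_+\xrightarrow{\beta}\MTSO(n)\xrightarrow{\eta}\Sigma\MTSO(n+1),
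\end{equation}
in which $\beta$ is the map $\alpha$ of the universal linear $S^n$-bundle. If $E$ is the fibrewise boundary of an oriented bundle of compact $(n+1)$-manifolds, then $\eta\circ\alpha_E$ is nullhomotopic \cite[\S7]{Eb}, \cite{GT}. We say that $E$ \emph{bounds stably} if $\eta\circ\alpha_E\simeq *$. For $n=3$, the map $\eta$ is surjective in cohomology, so all generalized MMM-classes of such a bundle vanish.

In even dimensions, the maps $\alpha$ compute the stable homology of diffeomorphism groups \cite{MW,GRW}. Ebert \cite{Eb} discovered that odd dimensions are different. The family index of the odd signature operator is trivial, and for $n=3$ this forces \emph{all} rational MMM-classes to vanish. Rationally, every bundle of $3$-manifolds looks like a boundary. Ebert obtained partial results with finite coefficients. He then asked whether there are a closed oriented $3$-manifold and a prime $p$ for which $\alpha$ is nonzero on $H^*(\MTSO(3);\bF_p)$ \cite[\S6]{Eb}.

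Our first theorem answers this question at all odd primes. Call a closed oriented $3$-manifold \emph{exceptional} if the JSJ decomposition of one of its prime summands has a cusped hyperbolic piece with an orientation-preserving isometry that preserves a cusp and acts on the first homology of that cusp with order four. Geometric manifolds, graph manifolds and their connected sums are not exceptional.

\begin{thm}\label{vanishing}
Let $E\to B$ be an oriented bundle of closed $3$-manifolds. Then
\[
\alpha_E^*:H^*(\MTSO(3);A)\to H^*(B;A)
\]
is zero for $A=\bZ[\frac16]$ and for $A=\bF_p$, where $p$ is any odd prime. If no component of the fibre is exceptional, it is also zero for $A=\bF_2$.
\end{thm}

This goes beyond what the $\mathcal L$-class can give. For instance, $\mathcal L_6\in H^{24}(BSO(3))$ is a multiple of $691\,p_1^6$, whereas the theorem shows that $\kappa_{p_1^6}$ vanishes modulo $691$. The statement at the prime $2$ has the following consequence.

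\begin{cor}\label{total}
A closed oriented manifold which fibres over a closed oriented manifold, with connected non-exceptional $3$-dimensional fibre, is nullbordant.
\end{cor}

In view of Theorem \ref{vanishing}, one might expect Rokhlin's theorem to hold in families. Our second theorem shows that it does not.

\begin{thm}\label{nonbounding}
For every odd prime $p$, there is an oriented bundle $E\to B$ over a closed manifold with the following properties.
\begin{enumerate}
\item The fibre is a closed hyperbolic $3$-manifold, and the structure group is a finite $p$-group of isometries acting freely.
\item The vertical tangent bundle is trivial.
\item The bundle does not bound stably. In particular, it is not the fibrewise boundary of any oriented bundle of compact $4$-manifolds.
\end{enumerate}
\end{thm}

By (2), all generalized MMM-classes of this bundle vanish, with arbitrary coefficients. By (3), $\alpha_E$ does not factor through $\beta$. So the map $\alpha$ carries information in dimension three that is seen neither by ordinary cohomology nor by sphere bundles.

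A hypothetical filling of $E$ need not have finite structure group, and this is the main difficulty in Theorem \ref{nonbounding}. It is removed by the following result, which holds in every dimension. Let $\Omega_n^G$ be the bordism group of closed oriented $n$-manifolds with orientation-preserving smooth $G$-action, with no restriction on the isotropy groups.

\begin{thm}\label{segal}
Let $G$ be a finite $p$-group. Sending a $G$-manifold $M$ to $\eta\circ\alpha_{EG\times_GM}$ induces an isomorphism
\[
\Omega_n^G\otimes\bZ_p\cong\pi_{-1}\bigl(F(BG_+,\MTSO(n+1))^\wedge_p\bigr).
\]
In particular, if $EG\times_GM\to BG$ bounds stably, then $m$ copies of $M$ bound equivariantly, for some $m$ prime to $p$.
\end{thm}

It then remains to find a free action on a $3$-manifold that does not extend over any $4$-manifold. For surfaces, such actions were found by Samperton \cite{Sa}, using the Bogomolov multiplier; see also \cite{ASSU}. Our groups are of the kind that Peyre \cite{Pe} used to produce unramified cohomology classes of degree three. We give a direct argument and do not use the results of these papers.

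Ebert also raised his question for the adjoint map $B\to\loopinf\MTSO(3)$. In that form it has the opposite answer: the adjoint map is nonzero in mod $3$ cohomology for $S^3$-bundles (Proposition \ref{unstable}).

We do not settle the mod $2$ question for exceptional manifolds. We also do not determine the $2$- and $3$-primary parts of the integral classes.

\subsection{Outline of the paper}
Section \ref{background} collects the facts about transfers and diffeomorphism groups that we use. In section \ref{irreducible}, we prove Theorem \ref{vanishing} for irreducible fibres by cutting along tori. Section \ref{sums} reduces the general case to this one. Theorem \ref{segal} is proved in section \ref{segalsection} and Theorem \ref{nonbounding} in section \ref{example}; these two sections are independent of sections \ref{irreducible} and \ref{sums}. Section \ref{last} treats unstable classes and states the remaining problem.

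\section{Background material}\label{background}

Manifolds and bundles are smooth. We put $\Lambda:=\bZ[\frac16]$.

\subsection{Umkehr maps and transfers}\label{umkehr}
Let $u\in H^{-n}(\MTSO(n))$ be the Thom class. Then $\alpha_E^*(u\cdot c)=\kappa_c$, see \cite[\S2]{Eb}.

We need a chain-level description of $f_!$. The chain complexes $C_*(E_b)$ of the fibres form a local system on $B$ with values in the derived $\infty$-category of $\bZ$. A class $x\in H^m(E;A)$ is a map from this system to the constant system $A[m]$. The fundamental classes form a map $\bZ[n]\to C_*(E_b)$. The composite of these two maps is $f_!(x)\in H^{m-n}(B;A)$.

A bundle with compact fibres $F$ has a Becker--Gottlieb transfer
\[
\trf^*:H^*(E)\to H^*(B).
\]
It satisfies $\trf^*\circ f^*=\chi(F)$ for connected $F$, it is compatible with composition of bundles, and it is additive under fibrewise gluing \cite{BG,BS}. For closed oriented fibres, $\trf^*(x)=f_!(e(T_vE)\cup x)$.

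If the fibre is disconnected, then $f$ factors as $E\to B'\to B$, where $B'\to B$ is the finite covering of components. Both $f_!$ and $\trf^*$ factor through the transfer of this covering. So it is always enough to prove vanishing statements for connected fibres.

\subsection{Diffeomorphism groups of 3-manifolds}
We use Hatcher's theorem \cite{Ha3} that $\Diff(D^3,\partial)$ is contractible, so that $\Diff^+(S^3)\simeq SO(4)$. For other manifolds, we need the following summary of known results.

\begin{thm}\label{structure}
Let $M$ be a closed, connected, oriented, irreducible $3$-manifold. Then $\Diff^+(M)$ is weakly equivalent, via the inclusion, to a subgroup of one of the following types:
\begin{enumerate}
\item[(a)] a compact Lie group;
\item[(b)] the group of diffeomorphisms preserving a Seifert fibration;
\item[(c)] the affine group $T^3\rtimes SL_3(\bZ)$, if $M=T^3$;
\item[(d)] the group of diffeomorphisms preserving the union of the JSJ tori.
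\end{enumerate}
In case (d), let $N$ be a piece of the decomposition. Either $N$ is hyperbolic and $\Diff^+(N)$ is equivalent to the finite group of orientation-preserving isometries, or $\Diff^+(N)$ is equivalent to a subgroup of type (b).
\end{thm}

Here is where to find the individual cases, which are exhaustive by geometrization. Hyperbolic and non-Haken manifolds are of type (a), by the generalized Smale conjecture \cite{Ga,MS,HKMR,BK}. For Haken manifolds, the theorems of Waldhausen, Hatcher and Ivanov \cite{Wa,Ha1,Iv} give (c) and (d). Together with Mostow--Prasad rigidity, they also give the statement about hyperbolic pieces. For Sol-manifolds and the Hantzsche--Wendt manifold, they show that $\Diff^+(M)$ is equivalent to a finite group, and this group is realized by an action \cite{Zi}. Each remaining Haken manifold or piece has a Seifert fibration whose isotopy class is preserved by all diffeomorphisms. The components of the space of Seifert fibrations of a Haken manifold are contractible \cite[Ch.~3]{HKMR}, which gives (b).

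Now let $M$ be closed, connected, oriented and reducible. A \emph{separating system} in $M$ is a union $\Sigma$ of disjoint, essential, pairwise non-parallel spheres such that every component of $M\setminus\Sigma$ is a punctured irreducible manifold. Punctured $3$-spheres are allowed. Separating systems form a topological poset under inclusion.

\begin{thm}[Boyd--Bregman--Steinebrunner \cite{BBS1}; see also \cite{BBS2}]\label{sep}
If $M\not\cong S^1\times S^2$, the realization of the poset of separating systems is weakly contractible.
\end{thm}

For $S^1\times S^2$, Hatcher \cite{Ha2} showed that the diffeomorphism group is equivalent to the group of linear sphere bundle automorphisms of $S^1\times S^2\to S^1$ that cover isometries of $S^1$. These extend over $S^1\times D^3$. So every oriented bundle with fibre $S^1\times S^2$ is a fibrewise boundary.

\section{The vanishing theorem for irreducible manifolds}\label{irreducible}

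\subsection{Cohomology calculation}
Steenrod operations reduce the problem to two families of classes.

\begin{lem}\label{reduction}
Let $E\to B$ be an oriented bundle of closed $3$-manifolds.
\begin{enumerate}
\item The map $\alpha_E^*$ is zero with $\bF_3$-coefficients.
\item Suppose that $\kappa_{p_1^k}=0$ in $H^*(B;\Lambda)$ for all $k\geq2$. Then $\alpha_E^*$ is zero with coefficients in $\Lambda$, and with coefficients in $\bF_p$ for $p\geq5$.
\item Suppose that $\trf^*(c(T_vE))=0$ for all $c\in H^*(BSO(3);\bF_2)$. Then $\alpha_E^*$ is zero with $\bF_2$-coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\alpha_E^*u=0$ because $u$ has negative degree. Since $\alpha_E$ is a map of spectra, it also kills the image of $u$ under every Steenrod operation. When $2$ is invertible, the cohomology of $\MTSO(3)$ has the basis $u\,p_1^k$, $k\geq0$.

(1) At the prime $3$, the total Steenrod power of $u$ is $u\,(1+p_1)^{-1}$. Hence $P^ku=\pm u\,p_1^k$.

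(2) The class $\kappa_{p_1}$ lies in the torsion-free group $H^1(B;\Lambda)$, and it vanishes rationally by Ebert's theorem \cite{Eb}. So all basis elements are killed with $\Lambda$-coefficients, and hence also modulo $p$.

(3) We have $\Sq(u)=u\,(1+w_2+w_3)^{-1}$, so $\Sq^{2k}u\equiv u\,w_2^k$ modulo $w_3$. Thus every class is a sum of Steenrod squares of $u$ and a class $u\,w_3c$. The latter pulls back to $\trf^*(c(T_vE))$, because $w_3$ is the mod $2$ Euler class.
\end{proof}

\subsection{Cutting along tori}
We extend both families of classes to manifolds bounded by tori.

\begin{lem}\label{tori}
Let $T\to B$ be a bundle whose fibres are disjoint unions of $2$-tori, and put $\xi=T_vT\oplus\det T_vT$. Then $p_1(\xi)=0$ in $H^4(T;\Lambda)$, and $\trf^*(c(\xi))=0$ for all $c\in H^*(BSO(3);\bF_2)$.
\end{lem}

\begin{proof}
Assume that the fibre is connected. The structure group reduces to $T^2\rtimes GL_2(\bZ)$, so $\xi$ is pulled back along $T\to B\to BGL_2(\bZ)$. The group $GL_2(\bZ)$ is an amalgam of groups of orders $8$ and $12$ over a group of order $4$. It is therefore $\Lambda$-acyclic, which gives the first claim. The second follows from $\chi(T^2)=0$.
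\end{proof}

Let $f:E\to B$ be an oriented bundle of compact $3$-manifolds whose boundary is a possibly empty union of tori. By Lemma \ref{tori}, the class $p_1(T_vE)$ has a lift $\tilde p\in H^4(E,\partial E;\Lambda)$. Two lifts differ by a class $\delta y$ with $y\in H^3(\partial E;\Lambda)$, and $\delta y\cup p_1=\delta(y\cup p_1|_{\partial E})=0$. Hence $\tilde p^{\,k}=\tilde p\cup p_1^{k-1}$ is independent of the lift when $k\geq2$.

\begin{defn}
For $k\geq 2$ and $c\in H^*(BSO(3);\bF_2)$, put
\[
\lambda_k(E):=f_!(\tilde p^{\,k})\in H^{4k-3}(B;\Lambda),\qquad \tau_c(E):=\trf^*(c(T_vE))\in H^*(B;\bF_2).
\]
We call $E$ \emph{negligible} if all these classes are zero.
\end{defn}

These classes are natural in $B$. For closed fibres, they are the classes that occur in Lemma \ref{reduction}.

\begin{lem}\label{cutting}
Let $E'$ be obtained by cutting $E$ along a subbundle $T$ of tori in the interior. Then $\lambda_k(E')=\lambda_k(E)$ and $\tau_c(E')=\tau_c(E)$.
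\end{lem}

\begin{proof}
The restriction of $T_vE$ to $T$ is the bundle $\xi$ of Lemma \ref{tori}. So $p_1$ lifts to $H^4(E,\partial E\cup T)\cong H^4(E',\partial E')$, and this lift computes both $\lambda_k(E)$ and $\lambda_k(E')$. By additivity of the transfer, $\tau_c(E)-\tau_c(E')$ is a sum of transfers along $T$ and along its normal double cover. These vanish by Lemma \ref{tori}.
\end{proof}

\begin{lem}\label{circle}
Suppose that $f$ factors as a circle bundle $q:E\to S$ followed by a bundle $S\to B$ of compact surfaces, which need not be orientable. Then $E$ is negligible.
\end{lem}

\begin{proof}
Since $E$ is fibrewise oriented, $T_vE\cong q^*\xi$ with $\xi=T_vS\oplus\det T_vS$. Hence $\tau_c(E)=0$, because $\chi(S^1)=0$. On $\partial S$, the bundle $\xi$ is a sum of line bundles, so $p_1(\xi)$ vanishes there with $\Lambda$-coefficients. We may therefore take $\tilde p$ to be pulled back from $H^4(S,\partial S;\Lambda)$. Now $f_!$ factors through integration along the circles, and this kills the image of $q^*$.
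\end{proof}

\begin{cor}\label{seifert}
The following bundles are negligible:
\begin{enumerate}
\item bundles of solid tori whose monodromy acts on $H_1$ of the boundary by $\pm1$;
\item bundles whose structure group preserves a Seifert fibration.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The group $\Diff^+(S^1\times D^2)$ is equivalent to the group of orientation-preserving affine maps of the boundary that preserve the meridian up to sign \cite{Ha1,Ha3}. Under our assumption, the structure group therefore reduces to
\[
T^2\rtimes\{\pm1\}=S(O(2)\times O(2)),
\]
acting on the two factors of $S^1\times D^2$. So the bundle is a circle bundle over a disc bundle, and Lemma \ref{circle} applies.

(2) Choose, fibrewise, small discs around the cone points of the base orbifold, and cut along the boundaries of the solid tori above them. The complement of the solid tori is negligible by Lemma \ref{circle}. On the boundary of each solid torus, the monodromy preserves two distinct slopes, the meridian and the regular fibre. It has determinant one, so it is $\pm1$. Now apply (1) and Lemma \ref{cutting}.
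\end{proof}

The hypothesis in (1) holds whenever the monodromy is finite, since $\pm1$ are the only elements of finite order in $SL_2(\bZ)$ that preserve a slope.

\subsection{Finite groups}

\begin{prop}\label{finite}
Let a finite group $G$ act, preserving the orientation, on a compact connected oriented $3$-manifold $N$ whose boundary is a union of tori. Let $E=EG\times_GN\to BG$.
\begin{enumerate}
\item We have $\lambda_k(E)=0$ for all $k\geq2$.
\item Suppose that no element of $G$ preserves a boundary torus and acts on its first homology with order four. Then $\tau_c(E)=0$ for all $c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By restriction to Sylow subgroups, we may assume that $G$ is a $p$-group with $p\geq5$. By naturality, we may also assume that it acts effectively. A nontrivial orientation-preserving periodic map of the torus with a fixed point has order $2$, $3$, $4$ or $6$. Hence $G$ acts freely on $\partial N$. The stabilizers of interior points are subgroups of odd order in $SO(3)$, so they are cyclic. The set of points with nontrivial stabilizer is therefore a link in the interior of $N$.

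Cut along the boundary of an invariant tubular neighbourhood of this link. The solid tori are negligible by Corollary \ref{seifert}. On the complement $N_0$, the action is free. The class $\tilde p^{\,k}$ of the complement thus lies in $H^{4k}(N_0/G,\partial N_0/G;\Lambda)$, which is zero.

(2) We may assume that $G$ is a $2$-group acting effectively. The stabilizer of a boundary torus acts on it, up to conjugacy, through $T^2\rtimes\{\pm1\}$. This action extends over a solid torus. So we can fill in the boundary equivariantly, and this does not change $\tau_c$, by Lemma \ref{cutting} and Corollary \ref{seifert}. Hence we may assume that $N$ is closed.

If $G$ is trivial, then $\tau_c(E)=\langle w_3c(TN),[N]\rangle=0$. Otherwise we proceed in the manner of Conner and Floyd \cite{CF} and choose a central involution $z\in G$. Its fixed set is a $G$-invariant link, possibly empty. As before, we may remove an invariant tubular neighbourhood of this link. On the complement $N_0$, the map $N_0\to N_0/\langle z\rangle$ is a $G$-equivariant double covering, and the vertical tangent bundle is pulled back along it. So $\tau_c$ is twice the corresponding class of $N_0/\langle z\rangle$, and is therefore zero.
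\end{proof}

\begin{cor}\label{compact}
A bundle of closed oriented $3$-manifolds whose structure group is a compact Lie group $K$ is negligible.
\end{cor}

\begin{proof}
Cohomology classes of $BK$ with finite coefficients are detected on finite subgroups. Indeed, they are detected on the normalizer of a maximal torus \cite{BG}, and this group is approximated by its finite subgroups. By Proposition \ref{finite}, the universal class $\tau_c$ is therefore zero, and the universal class $\lambda_k$ is zero modulo every positive integer. The group $H^{4k-3}(BK;\Lambda)$ is finitely generated over $\Lambda$, so $\lambda_k=0$.
\end{proof}

\begin{prop}\label{irr}
Theorem \ref{vanishing} holds if the components of the fibre are irreducible.
\end{prop}

\begin{proof}
Assume that the fibre $M$ is connected. By Lemma \ref{reduction}, we must show that the classes $\lambda_k$ vanish, and that the classes $\tau_c$ vanish unless $M$ is exceptional. We go through the cases of Theorem \ref{structure}.

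Case (a) is Corollary \ref{compact}, and case (b) is Corollary \ref{seifert}. In case (c), the bundle $T_vE$ is pulled back from the base, so $f_!$ kills all its characteristic classes. In case (d), cut along the JSJ tori, using Lemma \ref{cutting}. The result is a bundle over a finite covering of $B$, and each of its fibres is a single piece. Seifert pieces are covered by Corollary \ref{seifert}, and hyperbolic pieces by Proposition \ref{finite}.
\end{proof}

\section{What happens for connected sums?}\label{sums}

Boyd, Bregman and Steinebrunner \cite{BBS2} used Theorem \ref{sep} to associate, to a bundle of reducible manifolds, a bundle whose fibre is the disjoint union of the irreducible summands. We give a version of their construction that keeps track of the stable tangent bundle.

\begin{prop}\label{splitting}
Let $M$ be a closed, connected, oriented $3$-manifold with irreducible summands $P_1,\dots,P_r\not\cong S^3$, where $r\geq 0$. Let $E\to B\Diff^+(M)$ be the universal bundle. Then there is an oriented bundle $\hat E\to B\Diff^+(M)$ with fibre $P_1\sqcup\dots\sqcup P_r$ such that
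\[
\kappa_c(E)=\kappa_c(\hat E)\qquad\text{for all }c\in H^*(BSO(4);A)\text{ and all }A.
\]
Here $c$ is evaluated on $T_v\oplus\bR$.
\end{prop}

In this section, topological categories are regarded as $\infty$-categories, and $|\mathcal C|$ denotes the classifying space of $\mathcal C$. The idea of the proof is to collapse all punctured spheres in $M$, in a way that is natural and compatible with $TM\oplus\bR$.

\subsection{Collapsing punctured spheres}
Let $\cQ$ be the following category. Its objects are the connected oriented manifolds obtained by removing finitely many points from a closed irreducible $3$-manifold. We allow the removal of no points, but we exclude $S^3$ itself. Its morphisms are the orientation-preserving open embeddings. Let $\cD\subset\cP\subset\cQ$ be the full subcategories on $\bR^3$ and on the punctured $3$-spheres, respectively.

We shall use one consequence of Hatcher's theorem several times: an embedded $2$-sphere that bounds a ball on a given side can be filled in there, uniquely up to contractible choice. Embedding spaces of punctured manifolds are equivalent to those of their compact cores, so this applies to the punctures of objects of $\cQ$.

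\begin{lem}\label{collapse}
There is a functor $\Phi$ from $\cQ$ to spaces, together with natural maps
\[
U\to\Phi(U)\to BSO(4),
\]
such that the following hold.
\begin{enumerate}
\item The composite classifies $TU\oplus\bR$.
\item If $U\in\cP$, then $\Phi(U)$ is contractible.
\item If $U\notin\cP$, then $\Phi(U)$ is naturally equivalent to the closed manifold $\hat U$ obtained by filling in the punctures, compatibly with the maps from $U$ and to $BSO(4)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U\notin\cP$. By Alexander's theorem, $U$ does not embed in an object of $\cP$. If a compact core of $U$ is embedded in a closed object $P\in\cQ$, then its complement consists of balls. Hence $\Emb^+(\hat U,P)\to\Emb^+(U,P)$ is an equivalence. This says that the full subcategory of $\cQ$ on the closed objects and the objects of $\cP$ is reflective. The reflection $L$ is given by $LU=\hat U$ for $U\notin\cP$, and by $LU=U$ for $U\in\cP$.

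For $K\in\cP$, the space $\Emb^+(K,S^3)$ is a torsor under $\Diff^+(S^3)\simeq SO(4)$. This defines a map $|\cP|\to BSO(4)$. Its restriction to $|\cD|\simeq BSO(3)$ is the standard inclusion. Put $\Phi(U):=|\cP_{/LU}|$, and define the natural maps as
\[
U\simeq|\cD_{/U}|\to|\cP_{/LU}|\to|\cP|\to BSO(4).
\]
Then (1) holds. Statement (2) holds because $\cP_{/U}$ has a terminal object.

For (3), it suffices to show that $\cD_{/P}\to\cP_{/P}$ has a left adjoint when $P\in\cQ$ is closed. Let $K\in\cP$ be embedded in $P$. Since $P$ is irreducible and is not $S^3$, exactly one end of $K$ faces a complementary region that is not a ball. Call it the outer end. Filling in the other ends gives $K\subset D\to P$ with $D\cong\bR^3$. The restriction maps
\[
\Emb^+(D,P)\to\Emb^+(K,P),\qquad \Emb^+(D,\bR^3)\to\Emb^+(K,\bR^3)
\]
are equivalences onto the unions of those components in which the same end is the outer one. Composition with an embedding $\bR^3\to P$ preserves the outer end. So the square formed by these four spaces is homotopy cartesian, and this is the universal property of $K\to D$.
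\end{proof}

\subsection{Proof of the vanishing theorem}

\begin{proof}[Proof of Proposition \ref{splitting}]
The cases $M=S^3$ and $M=S^1\times S^2$ hold because $E$ is a fibrewise boundary. For other irreducible $M$, take $\hat E=E$. So assume that Theorem \ref{sep} applies.

We equip the spheres of a separating system with disjoint open bicollars $S^2\times(-1,1)$, given up to the action of $S(O(3)\times O(1))$. This is a contractible choice, because $\Diff(S^2)\simeq O(3)$. Let $\cS$ be the category of such systems in $M$. A morphism $\Sigma\to\Sigma'$ is an orientation-preserving diffeomorphism of $M$ that takes $\Sigma$ to a subsystem of $\Sigma'$. By Theorem \ref{sep} and isotopy extension, $|\cS|\simeq B\Diff^+(M)$. The bundle $E$ corresponds to the evident functor with constant value $M$ on objects.

Let $J_\Sigma$ be the poset of the following open subsets of $M$: the components of $M\setminus\Sigma$, the bicollars, and the two halves of each bicollar. They are all objects of $\cQ$, and $M\simeq\hocolim_{U\in J_\Sigma}U$. Put
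\[
X_\Sigma:=\hocolim_{U\in J_\Sigma}\Phi(U).
\]
If $\Sigma\subset\Sigma'$, then every $U'\in J_{\Sigma'}$ lies in a smallest member of $J_\Sigma$. This makes $X$ a functor on $\cS^{op}$. Lemma \ref{collapse} gives natural maps
\[
M\to X_\Sigma\to BSO(4),
\]
whose composite classifies $TM\oplus\bR$.

Let $\hat P_\Sigma$ be the disjoint union of the manifolds $\hat U$, where $U$ runs through the members of $J_\Sigma$ that are not in $\cP$. By uniqueness of the prime decomposition, $\hat P_\Sigma\cong P_1\sqcup\dots\sqcup P_r$. The functor $\hat P$ takes all morphisms to diffeomorphisms, so it defines a bundle $\hat E$ over $|\cS|$. Lemma \ref{collapse}(3) gives a natural map $\hat P_\Sigma\to X_\Sigma$, and its composite with $X_\Sigma\to BSO(4)$ classifies $T\hat P_\Sigma\oplus\bR$.

Up to homotopy, $X_\Sigma$ is the dual graph of $\Sigma$, with $r$ of its vertices replaced by the manifolds $P_i$. Hence $H_j(X_\Sigma)=0$ for $j>3$, and the fundamental classes of $M$ and of $\hat P_\Sigma$ have the same image in $H_3(X_\Sigma)$. A natural map $\bZ[3]\to C_*(X_\Sigma)$ is determined up to natural homotopy by its effect on $H_3$, because the target has no homology above degree three. So the two natural maps
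\[
\bZ[3]\to C_*(M)\to C_*(X_\Sigma),\qquad \bZ[3]\to C_*(\hat P_\Sigma)\to C_*(X_\Sigma)
\]
are homotopic. By \S\ref{umkehr}, their composites with $C_*(X_\Sigma)\to C_*(BSO(4))\xrightarrow{c}A[\deg c]$ are $\kappa_c(E)$ and $\kappa_c(\hat E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
We may assume that the fibre is connected and that the bundle is universal. For the coefficients in question, $H^*(BSO(4);A)\to H^*(BSO(3);A)$ is surjective. So the theorem follows from Propositions \ref{splitting} and \ref{irr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{total}]
We have $TE\cong T_vE\oplus f^*TB$. So every Stiefel--Whitney or Pontrjagin number of $E$ is a sum of terms $\langle\kappa_c\cup x,[B]\rangle$, and these vanish by Theorem \ref{vanishing}. Oriented bordism classes are determined by these numbers.
\end{proof}

\section{Fibrewise boundaries and equivariant bordism}\label{segalsection}

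Let $G$ be a finite $p$-group. For a compact Lie group $\Pi$, let $B_G\Pi$ be the classifying $G$-space for $G$-equivariant principal $\Pi$-bundles. A model for $B_GSO(d)$ is the Grassmannian of oriented $d$-planes in a complete $G$-universe. Let $\gamma_d$ be its tautological bundle, and let $\MTSO(d)_G$ be the genuine Thom $G$-spectrum of $-\gamma_d$.

The inclusion of the Grassmannian of the trivial universe is a $G$-map and an underlying equivalence. Hence
\[
(\MTSO(d)_G)^{hG}\simeq F(BG_+,\MTSO(d)).
\]
We use two results.

\begin{thm}[Galatius--Sz\H ucs \cite{GS}]\label{gs}
The equivariant Pontrjagin--Thom construction gives an isomorphism $\Omega_n^G\cong\pi_{-1}^G(\MTSO(n+1)_G)$.
\end{thm}

This is the statement on $\pi_0$ of their description of the classifying space of the oriented equivariant cobordism category.

\begin{thm}[Carlsson \cite{Ca}, May--Snaith--Zelewski \cite{MSZ}]\label{msz}
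For a finite $p$-group $G$ and a compact Lie group $\Pi$, the map
\[
(\suspinf B_G\Pi_+)^G\to(\suspinf B_G\Pi_+)^{hG}\simeq F(BG_+,\suspinf B\Pi_+)
\]
is an equivalence after $p$-completion.
\end{thm}

By the tom Dieck splitting, the source of this map is a finite wedge of suspension spectra of classifying spaces of compact Lie groups. So its homotopy groups are finitely generated.

\begin{proof}[Proof of Theorem \ref{segal}]
Consider the class of genuine $G$-spectra $X$ such that $X^G$ has finitely generated homotopy groups and $X^G\to X^{hG}$ is a $p$-adic equivalence. This class is closed under shifts and cofibres. By Theorem \ref{msz}, it contains each $\suspinf B_GSO(d)_+$, and it contains $\MTSO(1)_G\simeq S^{-1}$.

The sphere bundle of $\gamma_d$ is a model for $B_GSO(d-1)$, and $\gamma_d$ pulls back to $\gamma_{d-1}\oplus\bR$ on it. Twisting the cofibre sequence of the pair (disc bundle, sphere bundle) by $-\gamma_d$ gives the equivariant version of \eqref{cofib}:
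\[
\Sigma^{-1}\MTSO(d-1)_G\to\MTSO(d)_G\to\suspinf B_GSO(d)_+.
\]
By induction, the class contains $\MTSO(d)_G$ for all $d\geq1$. Together with Theorem \ref{gs}, this gives
\[
\Omega_n^G\otimes\bZ_p\cong\pi_{-1}\bigl(F(BG_+,\MTSO(n+1))^\wedge_p\bigr).
\]
The Borel construction on the equivariant collapse map of $M$ is the fibrewise collapse map of $EG\times_GM\to BG$. So this isomorphism sends $[M]$ to $\eta\circ\alpha_{EG\times_GM}$. Finally, the elements of the finitely generated group $\Omega_n^G$ that vanish in $\Omega_n^G\otimes\bZ_p$ are those of finite order prime to $p$.
\end{proof}

\section{A free action that does not bound}\label{example}

Fix an odd prime $p$, and let $V=\bF_p^9$. For $t\in\bigwedge^3V$ and $\xi\in V^*$, let $\iota_\xi t\in\bigwedge^2V$ be the contraction.

\subsection{The group and the manifold}

\begin{lem}\label{trivector}
There is a trivector $t\in\bigwedge^3V$ such that, for every $\xi\neq0$, the bivector $\iota_\xi t$ is not of the form $v\wedge w$.
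\end{lem}

\begin{proof}
For fixed $\xi\neq0$, the map $t\mapsto\iota_\xi t$ is a linear surjection onto the $28$-dimensional space $\bigwedge^2\ker\xi$. At most $p^{16}$ elements of this space are decomposable, counting zero. There are fewer than $p^9$ choices of $\xi$. So the proportion of trivectors that fail the condition is less than $p^{9+16-28}<1$.
\end{proof}

Fix such a $t$; it is nonzero. Put $K=\{\iota_\xi t:\xi\in V^*\}$ and $Z=\bigwedge^2V/K$. Let $G$ be the set $V\times Z$ with the multiplication
\[
(v,z)(w,z')=(v+w,\;z+z'+\tfrac12\,v\wedge w).
\]
This is a group of exponent $p$. Its commutator subgroup $Z$ is central, and the commutator of $(v,z)$ and $(w,z')$ is $v\wedge w\in Z$. By Lemma \ref{trivector}, we obtain:
\begin{equation}\label{commuting}
\text{commuting elements of $G$ have linearly dependent images in $V$.}
\end{equation}

Sullivan \cite{Su} showed that every element of $\bigwedge^3\bZ^9$ is the triple cup product form of a closed oriented $3$-manifold with first homology $\bZ^9$. Myers \cite{My} showed that every closed oriented $3$-manifold is homology cobordant to a hyperbolic one. So there is a closed, connected, oriented hyperbolic $3$-manifold $N$ with $H_1(N;\bF_p)=V$ and
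\begin{equation}\label{cup}
\langle\xi\cup\xi'\cup\xi'',[N]\rangle=\langle\xi\wedge\xi'\wedge\xi'',t\rangle\qquad(\xi,\xi',\xi''\in V^*).
\end{equation}

The obstruction to lifting $\pi_1N\to V$ to $G$ is a homomorphism $H_2(N;\bF_p)\to Z$. Up to a unit, it is the dual $H_2(N;\bF_p)\to\bigwedge^2V$ of the cup product, followed by the projection to $Z$. By Poincar\'e duality and \eqref{cup}, the dual of the cup product has image $K$. So the obstruction vanishes. Any lift $\pi_1N\to G$ is surjective, because it is surjective modulo commutators and $G$ is nilpotent.

Let $M\to N$ be the corresponding regular covering. Then $M$ is a closed hyperbolic manifold on which $G$ acts freely by orientation-preserving isometries.

\subsection{The obstruction}

\begin{prop}\label{obstruction}
If $m$ copies of $M$ bound a compact oriented $G$-manifold, then $p$ divides $m$.
\end{prop}

\begin{proof}
Let $W$ be such a manifold, and discard its closed components. Since $G$ acts freely on $\partial W$, each stabilizer $G_x$ acts faithfully on $T_xW$. Thus $G_x$ is a subgroup of odd order in $SO(4)$, and is therefore abelian. By \eqref{commuting}, its image in $V$ has dimension at most one.

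For a line $\ell\subset V$, let $Y_\ell\subset W$ be the set of points whose stabilizer maps onto $\ell$. These sets are $G$-invariant, pairwise disjoint, and disjoint from $\partial W$. Choose a generator $v$ of $\ell$, and let $C\subset G$ be its preimage. Then $Y_\ell=\bigcup_{g\in C}\Fix(g)$, so $Y_\ell$ is a subcomplex in an equivariant triangulation of $W$. Let $H\subset G$ be the preimage of $\ell$. The group $G/H=V/\ell$ acts freely on $Y_\ell/H$. Every $\xi\in(V/\ell)^*$ thus defines a class in $H^1(Y_\ell/G;\bF_p)$.

\emph{Step 1: the product of any two of these classes is zero.} Put
\[
\tilde Y=\{(g,x)\in C\times W: gx=x\}.
\]
The group $G$ acts on $\tilde Y$, by conjugation on the first coordinate, and the projection $\tilde Y\to Y_\ell$ is equivariant and surjective. If a point is fixed by two different elements of $C$, its stabilizer contains $(\bZ/p)^2$. A faithful real $4$-dimensional representation of this group has no nonzero fixed vector, so there are only finitely many such points. Hence $Y_\ell/G$ is obtained from $\tilde Y/G$ by identifying finitely many points, and
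\[
H^2(Y_\ell/G;\bF_p)\to H^2(\tilde Y/G;\bF_p)
\]
is injective.

By \eqref{commuting}, the centralizer of each element of $C$ is $H$. So $C$ is a free $V/\ell$-set under conjugation. The equivariant map $\tilde Y/H\to C$ shows that the covering $\tilde Y/H\to\tilde Y/G$ is trivial. The classes $\xi$ therefore vanish on $\tilde Y/G$, and so do their products. This proves Step 1.

\emph{Step 2: a Stokes argument.} Choose disjoint invariant regular neighbourhoods $O_\ell$ of the sets $Y_\ell$, and let $W_0$ be the complement of their interiors. All stabilizers on $W_0$ lie in $Z$. Hence $V$ acts freely on $W_0/Z$, which gives a map $W_0/G\to BV$. Choose $\theta\in\bigwedge^3V^*\subset H^3(BV;\bF_p)$ with $\langle\theta,t\rangle\neq0$.

The action preserves the orientation, so the nonfree points have codimension at least two. Consequently, $W_0/G$ has a fundamental chain, and its boundary is
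\[
m[N]-\sum_\ell[\partial O_\ell/G].
\]
Write $\theta$ in a basis of $V^*$ in which all vectors but one lie in $(V/\ell)^*$. Then every monomial of $\theta$ has at least two factors from $(V/\ell)^*$. On $\partial O_\ell/G$, these factors are restrictions of classes on $O_\ell/G\simeq Y_\ell/G$. By Step 1, the class $\theta$ vanishes on $\partial O_\ell/G$, for every $\ell$. Using \eqref{cup}, we conclude that
\[
0=m\,\langle\theta,[N]\rangle=m\,\langle\theta,t\rangle\in\bF_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonbounding}]
By Theorem \ref{segal} and Proposition \ref{obstruction}, the bundle $EG\times_GM\to BG$ does not bound stably. Its vertical tangent bundle is pulled back from the parallelizable manifold $N=M/G$, so it is trivial.

It remains to replace $BG$ by a closed manifold. The spectrum $\MTSO(4)$ is of finite type, and the inclusion of each finite skeleton of $BG$ into the next is zero in reduced rational homology. So the tower of $\MTSO(4)$-cohomology groups of the skeleta satisfies the Mittag-Leffler condition. Hence $\eta\circ\alpha$ is nonzero on some finite skeleton. This skeleton is a homotopy retract of a closed manifold $B$, for example the double of a regular neighbourhood in a Euclidean space. Pull the bundle back to $B$.
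\end{proof}

\section{Unstable classes and an open problem}\label{last}

Theorem \ref{vanishing} concerns the cohomology of the spectrum $\MTSO(3)$. The infinite loop space has more mod $p$ cohomology, and the vanishing does not extend to it. The following argument is a variant of the one, due to Randal-Williams, that appears in \cite[\S6]{Eb}.

\begin{prop}\label{unstable}
For the universal $S^3$-bundle, the map $BSO(4)\to\loopinf\MTSO(3)$ is nonzero on $H^{12}(-;\bF_3)$.
\end{prop}

\begin{proof}
Write $p_1=a+b$ and $e^2=ab$ in $H^*(BSO(4);\bF_3)$, and let $u$ now be the Thom class of $\MTSO(4)$. The total Steenrod power satisfies $P(a)=a(1+a)^2$, likewise for $b$, and $P(u)=u(1+a)^{-1}(1+b)^{-1}$. Hence $P^1u=-u(a+b)$, and
\[
P(P^1u)=-u\Bigl(\frac{a(1+a)}{1+b}+\frac{b(1+b)}{1+a}\Bigr).
\]
Taking the terms of degree four in $a$ and $b$ gives $P^3P^1u=u\,ab(a-b)^2$. This equals $\omega^*x$ for the nonzero class $x=e\,(p_1^2-4e^2)\in H^{12}(BSO(4);\bF_3)$.

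Let $T$ be the cofibre of $P^3P^1:\Sigma^{-4}H\bF_3\to\Sigma^{12}H\bF_3$, and let $j:\Sigma^{12}H\bF_3\to T$ be the canonical map. By \eqref{cofib}, the relation $x\circ\omega\simeq P^3P^1\circ u$ induces a map $y:\MTSO(3)\to T$ with $y\circ\beta\simeq j\circ x$. The map $\loopinf j$ is an equivalence $K(\bF_3,12)\simeq\loopinf T$. So $\loopinf y$ is a class in $H^{12}(\loopinf\MTSO(3);\bF_3)$, and it pulls back to $x$.
\end{proof}

The restriction at the prime $2$ in Theorem \ref{vanishing} enters at only one point, the equivariant Dehn filling in Proposition \ref{finite}(2). A rotation of order four preserves no slope, so it does not extend over a solid torus. By Lemma \ref{reduction} and Proposition \ref{splitting}, what remains of Ebert's question is the following.

\begin{quest}
Is there an exceptional irreducible $3$-manifold $M$, and a class $c\in H^*(BSO(3);\bF_2)$, such that $\trf^*(c(T_vE))\neq0$ for the universal $M$-bundle $E$?
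\end{quest}

\end{document}
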